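\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\dot{\mathcal B}}
\newcommand{\tL}{\widetilde L}
\newcommand{\dD}{\dot\Delta}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The compressible pressureless Navier--Stokes system]
{A short proof of global well-posedness and optimal time decay for the compressible pressureless Navier--Stokes system in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

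\begin{abstract}
This paper concerns the compressible pressureless Navier--Stokes system in $\R^d$, $d\ge2$, with small data in $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. We give a short, self-contained proof of the global well-posedness theorem of Li, Ni and Zhang. It consists of one contraction estimate in Lagrangian variables and one lemma on changes of variables. It needs no local theory, compactness, transport estimate or commutator estimate. A Neumann series and a time-doubling inequality then give the optimal decay of the velocity up to order $d/2+1$, without the low-frequency smallness and the extra condition on the density assumed before. We also show that two further statements of that work need correction: uniform stability holds in Lagrangian but not in Eulerian variables, and the endpoint lower decay bound requires a condition on the initial momentum.
\end{abstract}

\maketitle

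\section{Introduction}

\subsection{The system and some related results}
A viscous fluid without pressure, with density $\rho$ and velocity $u$ in $\R^d$, $d\ge2$, obeys
\begin{equation}\label{cons}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)=\cL u,
\end{equation}
where $\cL:=\mu\Delta+(\mu+\nu)\nabla\dv$, $\mu>0$ and $2\mu+\nu>0$. For $\rho=1+a$ close to $1$, the Cauchy problem reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+\dv((1+a)u)=0,\\
&\partial_tu+u\cdot\nabla u=(1+a)^{-1}\cL u,\\
&(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}

Global solutions with merely bounded density were constructed by Danchin, Mucha and Tolksdorf \cite{DMT}, by Danchin \cite{D24} and by Wang, Wu and Xu \cite{WWX}. Guo, Tang and Zhao \cite{GTZ} treated classical solutions in $\R^3$. Li, Ni and Zhang \cite{LNZ} proved global well-posedness for small data in the scaling-invariant space $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$, and studied stability and decay on this basis. Their proof combines frequency-localized energy estimates and a continuation argument with a local theory, for which they refer to the method of \cite[Section 3]{D18}. In Eulerian variables that local theory loses a derivative in the difference estimates, and for $d=2$ it needs compactness, logarithmic interpolation and Osgood's lemma. Ni and Zhang \cite{NZ} have since recovered the solution as a high Mach number limit, when $a_0$ is also small in $\dot B^{d/2-1}_{2,1}$.

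The loss of a derivative disappears in Lagrangian variables. In critical spaces this idea is due to Danchin and Mucha \cite{DM} and, for local solutions of the compressible system, to Danchin \cite{D14}. Xu \cite[Theorem 6.1]{Xu} used it to obtain global pressureless flows with large density variations, after proving Gaussian bounds and maximal regularity for a Lam\'e operator with rough coefficients. The closest arguments to ours are \cite[Section 2]{D14} and \cite[Section 6]{Xu}, and the idea of a Lagrangian contraction is taken from these works.

Our purpose is to shorten that argument so that it yields the main theorem of \cite{LNZ} in full, directly from Bernstein's inequalities. We then give an equally short proof of the decay rates.

\subsection{Notations and basic facts}
We write $A\lesssim B$ for $A\le CB$. Unless stated otherwise, constants depend only on $d,\mu,\nu$ and the regularity indices, and never on the time interval. The matrix $Dv$ has entries $\partial_jv_i$, and $\cC_0$ is the space of continuous functions on $\R^d$ that vanish at infinity.

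Let $\dD_k$ be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}, with frequencies in $\frac34 2^k\le|\xi|\le\frac83 2^k$. We abbreviate $B^s_r:=\dot B^s_{2,r}$ and $B^s:=\dot B^s_{2,1}$. The elements of these spaces satisfy $f=\sum_k\dD_kf$ in $\mathcal S'$. Time norms are taken over $(0,T)$, where $0<T\le\infty$. For a space $Y$ of functions of time, set
\[
\|f\|_{B^s_r}:=\big\|\{2^{ks}\|\dD_kf\|_{L^2}\}_k\big\|_{\ell^r},\qquad
\|f\|_{\widetilde Y(B^s_r)}:=\big\|\{2^{ks}\|\dD_kf\|_{Y(L^2)}\}_k\big\|_{\ell^r}.
\]
Here $Y$ is $L^q$ or, for the decay estimates only, the space $W$ with norm
\[
\|h\|_W:=\|h\|_{L^1}+\|th\|_{L^\infty}.
\]
We have $\widetilde Y(B^s)\hookrightarrow Y(B^s)$, $\tL^1(B^s)=L^1(B^s)$ and, by H\"older's inequality,
\begin{equation}\label{L2}
\|f\|_{\tL^2(B^{s+1}_r)}\le\|f\|_{\tL^\infty(B^s_r)}+\|f\|_{\tL^1(B^{s+2}_r)}.
\end{equation}

If $f\in B^s$ with $0\le s\le d/2$, Bernstein's inequality shows that $\sum_k\dD_kf$ converges absolutely in $L^p$, where $d/p=d/2-s$. In particular,
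\[
B^{d/2-1}\hookrightarrow L^d,\qquad B^{d/2}\hookrightarrow\cC_0.
\]
Conversely, functions in $L^p$ ($2\le p<\infty$) or $\cC_0$, and their derivatives, are the sums of their blocks. So only finiteness of norms has to be checked below.

\subsection{Main results}
The first result is \cite[Theorem 1.1]{LNZ}.

\begin{thm}[Global well-posedness]\label{T1}
Let $d\ge2$. There are $\delta_0,C_1>0$ such that, whenever
\[
\|a_0\|_{B^{d/2}}+\|u_0\|_{B^{d/2-1}}\le\delta_0,
\]
problem \eqref{sys} has exactly one global solution with
\begin{equation}\label{class}
a\in\cC(\R^+;B^{d/2}),\qquad u\in\cC(\R^+;B^{d/2-1})\cap L^1(\R^+;B^{d/2+1}).
\end{equation}
With time norms over $\R^+$, it satisfies
\begin{equation}\label{bound}
\|a\|_{\tL^\infty(B^{d/2})}+\|u\|_{\tL^\infty(B^{d/2-1})}+\|u\|_{L^1(B^{d/2+1})}
\le C_1\big(\|a_0\|_{B^{d/2}}+\|u_0\|_{B^{d/2-1}}\big).
\end{equation}
\end{thm}

The remaining theorems concern these solutions, with $\delta_0=\delta_0(d,\mu,\nu)$ small enough.

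\begin{thm}[Uniform stability and its failure in Eulerian variables]\label{T2}\leavevmode
\begin{enumerate}
\item[(i)] Let $X$ be the flow of $u$. The map $(a_0,u_0)\mapsto(a\circ X,u\circ X)$ is Lipschitz for the norms on the two sides of \eqref{bound}.
\item[(ii)] There is $\delta_1>0$ with the following property. If $0<\|a_0\|_{B^{d/2}}\le\delta_1$, then there are Schwartz fields $u_0$, arbitrarily small in $B^{d/2-1}$, for which
\[
\sup_{t>0}\|a(t)-a_0\|_{L^\infty}\ge\tfrac12\|a_0\|_{L^\infty}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Since $(a_0,0)$ is a stationary solution, part (ii) disproves the Eulerian Lipschitz estimate stated in \cite[Theorem 1.2]{LNZ}. The proof of \cite[Lemma 3.2]{LNZ} bounds $\int(\widetilde u\cdot\nabla\dD_k\bar a)\dD_k\widetilde a\,dx$ by a multiple of $\|\dv\widetilde u\|_{L^\infty}\|\dD_k\bar a\|_{L^2}\|\dD_k\widetilde a\|_{L^2}$. Integration by parts does not give this, because the two blocks differ. For the system with pressure, a failure of Eulerian Lipschitz dependence was expected in \cite{D14}, and local-in-time continuity is proved in \cite{GYZ}.
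\end{rem}

\begin{thm}[Upper bound]\label{T3}
Let $-d/2\le\sigma_0<d/2-1$ and $u_0\in B^{\sigma_0}_\infty$. For every $\sigma\in(\sigma_0,d/2+1]$,
\begin{equation}\label{upper}
\|u(t)\|_{B^\sigma}\lesssim\|u_0\|_{B^{\sigma_0}_\infty}\,t^{-(\sigma-\sigma_0)/2},\qquad t>0.
\end{equation}
\end{thm}

\begin{rem}
The high frequencies of $u_0$ in $B^{\sigma_0}_\infty$ are controlled by their $B^{d/2-1}$ norm. Hence Theorem \ref{T3} contains \cite[Theorems 1.3 and 1.4]{LNZ}. To reach $\sigma>d/2-1$, that work assumes that the low frequencies of $u_0$ are small in $B^{\sigma_0}_\infty$ and that those of $a_0$ lie in $B^{\sigma_0+1}_\infty$. Neither assumption is needed. As for the heat equation, the constant in \eqref{upper} depends on $\sigma$.
\end{rem}

Following \cite{Br,BSXZ}, let $\cB^{\sigma_0}$ be the set of $f\in B^{\sigma_0}_\infty$ such that $2^{k_j\sigma_0}\|\dD_{k_j}f\|_{L^2}\ge c_0$ for some $c_0>0$ and some sequence $k_j\to-\infty$ with $M_0:=\sup_j|k_{j+1}-k_j|<\infty$.

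\begin{thm}[Lower bound]\label{T4}
In the setting of Theorem \ref{T3}, let $m_0:=(1+a_0)u_0$.
\begin{enumerate}
\item[(i)] If $m_0\in\cB^{\sigma_0}$, then $\|u(t)\|_{B^\sigma}\ge c\,t^{-(\sigma-\sigma_0)/2}$ for $t\ge1$, where $c>0$ depends on $\sigma$ and the data.
\item[(ii)] If $\sigma_0>-d/2$, then $m_0\in\cB^{\sigma_0}$ if and only if $u_0\in\cB^{\sigma_0}$.
\item[(iii)] If $\sigma_0=-d/2$, there are arbitrarily small $a_0,u_0\in\cC_c^\infty$ with $u_0\in\cB^{\sigma_0}$ and $\|u(t)\|_{B^\sigma}=o(t^{-(\sigma-\sigma_0)/2})$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
For $\sigma_0>-d/2$ this gives \cite[Theorem 1.5]{LNZ} under fewer assumptions. At $\sigma_0=-d/2$ that theorem fails as stated, by (iii), and (i) replaces it.
\end{rem}

\subsection{Strategies of the proofs}
The proof of Theorem \ref{T1} simplifies the Lagrangian scheme of \cite[Section 2]{D14} in two ways.

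First, we divide by the density and give up the divergence form. The whole system becomes $\partial_tv=(\cL+R_v)v$, where the coefficients of $R_v$ are rational functions of $a_0$ and $\int_0^tDv$ in a Banach algebra. A single inequality then gives existence, uniqueness and stability. Piola's identity, the source term $a_0\partial_tv$, and the separate estimates for the adjugate, the inverse, the Jacobian and their differences are no longer needed.

Second, we treat the change of variables by an induction from $L^2$ in steps of half a derivative. It covers the flow and its inverse together, in every dimension, and it works directly in the spaces $\tL^q$. The density bound in \eqref{bound}, which is stronger than the $L^\infty(B^{d/2})$ bound of \cite{D14}, therefore requires no transport or commutator estimate. At fixed time the boundedness of this change of variables is known from the appendices of \cite{DM,D14}, where regularity is also raised by the chain rule. Estimating $\dD_k((\dD_jf)\circ X)$ is a device of Vishik \cite{V}.

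For the decay, we regard the velocity equation as linear in $u$. One Neumann series gives both a smoothing estimate and the propagation of $B^{\sigma_0}_\infty$. As in Xin and Xu \cite{XX}, we interpolate with the propagated norm. Comparing the times $t$ and $2t$ then ends the proof. For the lower bound we compare $u$ with $e^{t\cL}m_0$ on a single block of frequency about $t^{-1/2}$, selected as in \cite{Br,BSXZ,LNZ}.

\subsection{Structure of the paper}
Section 2 proves Theorem \ref{T1}, Section 3 proves Theorem \ref{T2}, and Section 4 proves Theorems \ref{T3} and \ref{T4}. Appendix A contains the two standard tools that we use, a product law and the estimate for the Lam\'e system, with their proofs.

\section{Global well-posedness of the pressureless Navier--Stokes system}

Set $\cA:=\tL^\infty(B^{d/2})$ and
\[
[v]:=\|Dv\|_{L^1(B^{d/2})},\qquad\|v\|_E:=\|v\|_{\tL^\infty(B^{d/2-1})}+[v].
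\]
Let $E$ be the Banach space of fields in $\cC([0,T);B^{d/2-1})$ with finite norm. By \eqref{L2}, $E\hookrightarrow\tL^2(B^{d/2})\hookrightarrow L^2(\cC_0)$.

By Lemma \ref{prod}, $\R\oplus\cA$ is a Banach algebra for an equivalent norm, and it acts boundedly by multiplication on $\tL^q(B^s)$ for $0\le s\le d/2$. The Neumann series for the inverse gives the following fact.
\begin{itemize}
\item[(R)] A rational function of $n$ variables, whose denominator does not vanish at $0$, defines a bounded Lipschitz map from a neighborhood of $0$ in $\cA^n$ to $\R\oplus\cA$.
\end{itemize}

Let $\eps>0$ be small; the implicit constants below do not depend on it. We call a field $v$ \emph{admissible} if $v\in L^2(\cC_0)$ and $[v]\le\eps$. For such $v$, put
\[
X_v(t,y):=y+\int_0^tv(\tau,y)\,d\tau,\qquad J_v:=\det DX_v,\qquad
\partial_i^v:=\sum_j\big((DX_v)^{-1}\big)_{ji}\partial_j.
\]
Integrating each block in time, we get
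\begin{equation}\label{DX}
\|DX_v-I\|_\cA\le[v],\qquad\|DX_v-DX_{\bar v}\|_\cA\le[v-\bar v].
\end{equation}
In particular $|DX_v-I|\le1/2$, so $X_v(t,\cdot)$ is a bi-Lipschitz $\cC^1$ diffeomorphism of $\R^d$. Inverses and compositions refer to the space variable.

Let $\cL_v$ be the operator $\cL$ with each $\partial_i$ replaced by $\partial_i^v$. Given data with $\|a_0\|_{B^{d/2}}\le\eps$ and $u_0\in B^{d/2-1}$, define
\[
R_v:=\frac{J_v}{1+a_0}\cL_v-\cL,\qquad
\Phi(v):=e^{t\cL}u_0+\cD(R_vv),\qquad
\cD g(t):=\int_0^te^{(t-\tau)\cL}g(\tau)\,d\tau.
\]

\begin{prop}\label{P}
Let $\Phi$ and $\bar\Phi$ correspond to two such data $(a_0,u_0)$ and $(\bar a_0,\bar u_0)$. If $\eps=\eps(d,\mu,\nu)$ is small enough, then for all admissible $v,\bar v$ we have $\Phi(v)\in E$ and
\begin{equation}\label{key}
\|\Phi(v)-\bar\Phi(\bar v)\|_E\le C_0\|u_0-\bar u_0\|_{B^{d/2-1}}+\tfrac12\|a_0-\bar a_0\|_{B^{d/2}}+\tfrac12[v-\bar v].
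\end{equation}
\end{prop}

Theorem \ref{T1} will follow from this proposition and Lemmas \ref{comp}--\ref{equiv}.

\subsection{Estimate of the Lagrangian velocity}

\begin{proof}[Proof of Proposition \ref{P}]
Each component of $(\cL+R_v)z$ is a finite sum of terms $p\,\partial_i(q\,\partial_jz_l)$, where $p$ and $q$ are rational functions of $(a_0,DX_v-I)$ as in (R). The factor $q$ acts on $L^1(B^{d/2})$ and the factor $p$ on $L^1(B^{d/2-1})$. Hence (R) and \eqref{DX} give
\begin{equation}\label{R}
\|(R_v-\bar R_{\bar v})z\|_{L^1(B^{d/2-1})}\lesssim\big(\|a_0-\bar a_0\|_{B^{d/2}}+[v-\bar v]\big)[z].
\end{equation}
The operator $\bar R_{\bar v}$ vanishes when $\bar a_0=0$ and $\bar v=0$. So \eqref{R} contains
\begin{equation}\label{R0}
\|R_vz\|_{L^1(B^{d/2-1})}\lesssim\big(\|a_0\|_{B^{d/2}}+[v]\big)[z].
\end{equation}
Writing $R_vv-\bar R_{\bar v}\bar v=R_v(v-\bar v)+(R_v-\bar R_{\bar v})\bar v$, we obtain
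\[
\|R_vv-\bar R_{\bar v}\bar v\|_{L^1(B^{d/2-1})}\lesssim\eps\big(\|a_0-\bar a_0\|_{B^{d/2}}+[v-\bar v]\big).
\]
Now apply Lemma \ref{heat} and take $\eps$ small.
\end{proof}

\subsection{The change of variables}
In this subsection $v$ is admissible, $X=X_v$ and $J=J_v$.

\begin{lem}\label{comp}
The maps $S_\pm f:=f\circ X^{\pm1}$ are bounded on $\tL^q(B^{d/2})$ for $1\le q\le\infty$, uniformly in $v$.
\end{lem}

\begin{proof}
Put $Z_0:=L^q(L^2)$ and $Z_s:=\tL^q(B^s)$ for $s>0$. Both maps are bounded on $Z_0$, since $J$ and $1/J$ are bounded. Suppose that they are bounded on $Z_s$, where $0\le s\le(d-1)/2$. We show that they are bounded on $Z_{s+1/2}$; the lemma follows after $d$ steps.

Let $f\in Z_{s+1/2}$ and $f_j:=\dD_jf$. The chain rule gives
\[
DS_+f_j=(S_+Df_j)\,DX,\qquad DS_-f_j=S_-\big(Df_j\,(DX)^{-1}\big).
\]
Multiplication by $(DX)^{\pm1}$ is bounded on $Z_s$, by (R). Therefore
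\[
\|S_\pm f_j\|_{Z_s}\lesssim2^{js}\|f_j\|_{Z_0},\qquad
\|DS_\pm f_j\|_{Z_s}\lesssim2^{j(s+1)}\|f_j\|_{Z_0}.
\]
Using the first bound for $k\le j$ and the second for $k>j$, we find
\[
2^{k(s+1/2)}\|\dD_kS_\pm f_j\|_{Z_0}\lesssim2^{-|k-j|/2}\,2^{j(s+1/2)}\|f_j\|_{Z_0}.
\]
For almost every $t$, the series $\sum_jf_j(t)$ converges in a Lebesgue space, so $S_\pm f=\sum_jS_\pm f_j$. Summation over $j$ and $k$ completes the step.
\end{proof}

We call a locally integrable function $h$ \emph{regular} if $\partial_th\in L^1(L^d)$ and $\nabla h\in L^2(L^d)$ on bounded time intervals.

\begin{lem}\label{equiv}
Let $u=v\circ X^{-1}$ and $|a|\le1/2$. Then $[u]\lesssim[v]$. Moreover, $(a,u)$ is a regular solution of \eqref{sys} if and only if $(a\circ X,v)$ is regular and
\begin{equation}\label{lag}
1+a\circ X=\frac{1+a_0}{J},\qquad\partial_tv-\cL v=R_vv,\qquad v|_{t=0}=u_0.
\end{equation}
\end{lem}

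\begin{proof}
The first claim follows from $Du=S_-(Dv\,(DX)^{-1})$ and Lemma \ref{comp}.

The maps $X^{\pm1}$ are uniformly bi-Lipschitz in space and equal the identity at $t=0$. They also satisfy $|\partial_tX^{\pm1}|\le2\|v(t)\|_{L^\infty}$, which is square integrable in time. By mollifying $h$, we see that $h\mapsto h\circ X^{\pm1}$ preserves regular functions and their initial values, and that the chain rule holds almost everywhere. The spatial chain rule also applies to $Du$, since $D^2u\in L^1(L^d)$. Together with Liouville's formula $\partial_tJ=J\,(\dv u)\circ X$, this gives, for $\rho=1+a$,
\begin{gather*}
(\partial_tu+u\cdot\nabla u)\circ X=\partial_tv,\qquad(\cL u)\circ X=\cL_vv,\\
J\,\big(\partial_t\rho+\dv(\rho u)\big)\circ X=\partial_t(J\,\rho\circ X).
\end{gather*}
These identities turn \eqref{sys} into \eqref{lag} and conversely.
\end{proof}

\subsection{Global well-posedness of the strong solution}

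\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Take $T=\infty$ and $2C_0\delta_0\le\eps$. For $(\bar a_0,\bar u_0,\bar v)=(a_0,0,0)$, inequality \eqref{key} reads
\[
\|\Phi(v)\|_E\le C_0\|u_0\|_{B^{d/2-1}}+\tfrac12[v].
\]
So $\Phi$ maps the closed ball of radius $\eps$ in $E$ into itself, and it is a contraction there by \eqref{key}. Its fixed point satisfies
\begin{equation}\label{v}
\|v\|_E\le2C_0\|u_0\|_{B^{d/2-1}}.
\end{equation}
Define
\[
u:=v\circ X_v^{-1},\qquad a:=\Big(\frac{1+a_0}{J_v}-1\Big)\circ X_v^{-1}.
\]
By (R), \eqref{DX} and Lemmas \ref{comp}--\ref{equiv},
\begin{equation}\label{au}
\|a\|_\cA\lesssim\|a\circ X_v\|_\cA\lesssim\|a_0\|_{B^{d/2}}+[v],\qquad
\|u\|_{\tL^2(B^{d/2})}+[u]\lesssim\|v\|_E.
\end{equation}
We decrease $\delta_0$ so that $\|a\|_\cA\le\eps/2$. The pair $(a\circ X_v,v)$ satisfies \eqref{lag}. It is regular because $a\circ X_v\in\cA$, $|\partial_tJ_v|\lesssim|Dv|\in L^2(L^d)$ and $\partial_tv\in L^1(B^{d/2-1})$. Hence $(a,u)$ solves \eqref{sys}.

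The equations, \eqref{au} and Lemma \ref{prod} now give
\[
\|\partial_tu\|_{L^1(B^{d/2-1})}\lesssim[u]+\|u\|_{\tL^2(B^{d/2})}^2\lesssim\|u_0\|_{B^{d/2-1}},\qquad
\partial_ta\in L^2(B^{d/2-1}).
\]
The first bound shows that $u\in E$ and completes \eqref{bound}. The second shows that each $\dD_ka$ is continuous in time with values in $L^2$. Since $a\in\cA$, the series $\sum_k\dD_ka$ converges in $B^{d/2}$ uniformly in time. This proves \eqref{class}.

\smallskip
\emph{Uniqueness.} Let $(a,u)$ be any solution in the class \eqref{class} with $\|a_0\|_{B^{d/2}}\le\eps/2$. If $T$ is small, then $|a|\le1/2$ on $[0,T]$ and $[u]$ is as small as we wish. By interpolation $u\in L^2(B^{d/2})$, so the equations show that $(a,u)$ is regular.

Set $v_0:=0$ and $v_{n+1}:=u\circ X_{v_n}$. By Lemma \ref{comp} and induction, each $v_n$ is admissible:
\[
[v_{n+1}]=\|(Du\circ X_{v_n})DX_{v_n}\|_{L^1(B^{d/2})}\le C[u]\le\eps.
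\]
Moreover,
\[
\|v_{n+1}-v_n\|_{L^1(L^\infty)}\le\|Du\|_{L^1(L^\infty)}\|v_n-v_{n-1}\|_{L^1(L^\infty)}\le\tfrac12\|v_n-v_{n-1}\|_{L^1(L^\infty)}.
\]
Thus $v_n$ converges in $L^1(L^\infty)$ to a field $v$ with $v=u\circ X_v$. Fatou's lemma, applied to the blocks $\dD_kDv_n$, gives $[v]\le\eps$. So $v$ is admissible, and it satisfies \eqref{lag} by Lemma \ref{equiv}. In particular $\partial_tv\in L^1(B^{d/2-1})$, and $v=\Phi(v)$ by Lemma \ref{heat}.

A second solution with the same data gives in the same way an admissible $\bar v=\Phi(\bar v)$, for small $T$. By \eqref{key}, $\|v-\bar v\|_E\le\frac12[v-\bar v]$. Hence $v=\bar v$, and the two solutions agree on $[0,T]$.

Finally, let $t_0$ be the supremum of the times up to which a given solution agrees with the one constructed above. If $t_0<\infty$, they agree at $t_0$ by continuity, and $\|a(t_0)\|_{B^{d/2}}\le\eps/2$. The preceding argument, started at $t_0$, gives a contradiction.
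\end{proof}

\section{Stability and instability of the pressureless Navier--Stokes system}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The flow of $u$ is $X_v$, and $u\circ X_v=v$. For two fixed points, \eqref{key} gives
\[
\|v-\bar v\|_E\le2C_0\|u_0-\bar u_0\|_{B^{d/2-1}}+\|a_0-\bar a_0\|_{B^{d/2}}.
\]
The estimate for $a\circ X_v=(1+a_0)/J_v-1$ follows from (R) and \eqref{DX}.

(ii) We use a small velocity of long wavelength to carry a particle far away. After a translation, $|a_0(0)|=\|a_0\|_{L^\infty}$. Fix a Schwartz field $\psi$ with
\[
\|\psi\|_{B^{d/2-1}}=1,\qquad w:=\int_0^1(e^{t\cL}\psi)(0)\,dt\ne0.
\]
A Gaussian times a constant vector will do, since the symbol of $e^{t\cL}$ is positive definite. Take $u_0(x):=\eta\lambda\psi(\lambda x)$ with $\eta>0$ small and $\lambda=2^{-n}$, so that $\|u_0\|_{B^{d/2-1}}=\eta$. By \eqref{R0}, \eqref{v} and Lemma \ref{heat},
\[
\|v-e^{t\cL}u_0\|_{L^2(L^\infty)}\le C(\delta_1+\eta)\eta.
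\]
Put $t_n:=\lambda^{-2}$ and $x_n:=X_v(t_n,0)$. By scaling, $\int_0^{t_n}(e^{t\cL}u_0)(0)\,dt=\eta\lambda^{-1}w$. The Cauchy--Schwarz inequality then yields
\[
|x_n|\ge\eta\lambda^{-1}\big(|w|-C(\delta_1+\eta)\big)\ge2^{n-1}\eta|w|,
\]
provided $\delta_1$ and $\eta$ are small. For fixed $\eta$ it follows that $a_0(x_n)\to0$ as $n\to\infty$. On the other hand, \eqref{lag} gives $a(t_n,x_n)=a_0(0)+O(\eta)$, uniformly in $n$. So $|a(t_n,x_n)-a_0(x_n)|\ge|a_0(0)|/2$ for every small $\eta$ and all sufficiently large $n$.
\end{proof}

\section{Optimal time decay rate of the pressureless Navier--Stokes system}

In this section $T=\infty$ and $N:=\|u_0\|_{B^{\sigma_0}_\infty}$. We may assume $N>0$.

\subsection{The upper bound estimate for $u$}

\begin{lem}\label{lin}
Under the assumptions of Theorem \ref{T3},
\begin{gather}
\|u\|_F:=\|u\|_{\tL^\infty(B^{\sigma_0}_\infty)}+\|u\|_{\tL^1(B^{\sigma_0+2}_\infty)}\lesssim N,\label{prop}\\
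t\,\|u(t_0+t)\|_{B^{d/2+1}}\lesssim\|u(t_0)\|_{B^{d/2-1}}\qquad(t_0\ge0,\ t>0).\label{smooth}
\end{gather}
\end{lem}

\begin{proof}
Put $b:=(1+a)^{-1}-1$ and $Gz:=b\cL z-u\cdot\nabla z$ for $z\in E$. Then
\[
u=e^{t\cL}u_0+\cD Gu,\qquad\|b\|_\cA+\|u\|_E\lesssim\delta_0.
\]
For $Y=L^1$ and $Y=W$, Lemma \ref{prod} gives
\begin{align*}
\|Gz\|_{\widetilde Y(B^{d/2-1})}&\lesssim\big(\|b\|_\cA+\|u\|_{\tL^\infty(B^{d/2-1})}\big)\|z\|_{\widetilde Y(B^{d/2+1})},\\
\|Gz\|_{\tL^1(B^{\sigma_0}_\infty)}&\lesssim\|b\|_\cA\|z\|_{\tL^1(B^{\sigma_0+2}_\infty)}+\|u\|_{\tL^2(B^{d/2})}\|z\|_{\tL^2(B^{\sigma_0+1}_\infty)},
\end{align*}
with constants independent of $\sigma_0$. Let $\delta_0$ be small. By Lemma \ref{heat} and \eqref{L2}, $\cD G$ has norm at most $1/2$ for each of the norms of $E$, $F$ and $\widetilde W(B^{d/2+1})$.

The first of these bounds shows that $u=\sum_{n\ge0}(\cD G)^ne^{t\cL}u_0$ in $E$. In particular the series converges block by block at each time. We estimate it term by term in the other two norms, using Lemma \ref{heat} for $e^{t\cL}u_0$. This gives \eqref{prop} and
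\[
\|u\|_{\widetilde W(B^{d/2+1})}\lesssim\|u_0\|_{B^{d/2-1}}.
\]
As the blocks of $u$ are continuous in time, \eqref{smooth} follows for $t_0=0$ and every $t>0$. The same argument applies to $(b,u)(t_0+\cdot)$, which obeys the same smallness bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\alpha:=\frac12(d/2+1-\sigma_0)>1$ and $H(t):=t^\alpha\|u(t)\|_{B^{d/2+1}}/N$. Put $r_k:=2^k\sqrt t$. By \eqref{prop} and the definition of $H$,
\begin{equation}\label{blocks}
t^{(\sigma-\sigma_0)/2}\,2^{k\sigma}\|\dD_ku(t)\|_{L^2}\lesssim N\,r_k^{\sigma-\sigma_0}\min\{1,H(t)r_k^{-2\alpha}\}.
\end{equation}
For $\sigma_0<\sigma<d/2+1$, summing two geometric series gives
\begin{equation}\label{interp}
t^{(\sigma-\sigma_0)/2}\|u(t)\|_{B^\sigma}\lesssim N\,H(t)^{(\sigma-\sigma_0)/(2\alpha)}.
\end{equation}
We take $\sigma=d/2-1$ here and $t_0=t$ in \eqref{smooth}, and obtain
\[
H(2t)\le C\,H(t)^{1-1/\alpha}.
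\]
For every finite $\tau$, the number $M:=\sup_{0<t\le\tau}H(t)$ is finite, by \eqref{smooth} with $t_0=0$. It satisfies $M\le CM^{1-1/\alpha}$. Hence $H\le C^\alpha$ on $(0,\infty)$. This is \eqref{upper} for $\sigma=d/2+1$, and \eqref{interp} gives the other cases.
\end{proof}

\subsection{The lower bound estimate for $u$}

\begin{lem}\label{mom}
Under the assumptions of Theorem \ref{T3}, there are numbers $\omega_k$, tending to $0$ as $k\to-\infty$, such that for all $t>0$,
\begin{equation}\label{profile}
2^{k\sigma_0}\|\dD_k(u(t)-e^{t\cL}m_0)\|_{L^2}\lesssim\omega_k\,(r_k+r_k^{-1}),\qquad r_k=2^k\sqrt t.
\end{equation}
\end{lem}

\begin{proof}
The momentum $m:=(1+a)u$ lies in $\cC(\R^+;B^{d/2-1})\cap\tL^2(B^{d/2})$. By \eqref{cons}, it solves $\partial_tm-\cL m=-\cL(au)-\dv(m\otimes u)$. Thus, block by block,
\[
u-e^{t\cL}m_0=-au-\cD\cL(au)-\cD\dv(m\otimes u).
\]
Let $s:=\sigma_0+1\in(-d/2,d/2)$. We have $\sqrt t\,u\in\tL^\infty(B^s_\infty)$ by \eqref{upper}, and $u\in\tL^2(B^s_\infty)$ by \eqref{prop}. The last assertion of Lemma \ref{prod} shows that
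\[
\omega_k:=2^{ks}\Big(\sup_{t>0}\sqrt t\,\|\dD_k(au)(t)\|_{L^2}+\|\dD_k(m\otimes u)\|_{L^1(L^2)}\Big)
\]
tends to $0$ as $k\to-\infty$. The three terms above contribute at most $\omega_k/r_k$, $C\omega_kr_k$ and $C\omega_k$ to the left side of \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) For large $t$ there is $k=k_j$ with $2^{-M_0}\le r_k\le1$. By Plancherel's theorem, $\|\dD_ke^{t\cL}m_0\|_{L^2}\ge c'\|\dD_km_0\|_{L^2}$ with $c'=c'(\mu,\nu)>0$. So \eqref{profile} gives
\[
\|u(t)\|_{B^\sigma}\ge2^{k\sigma}\|\dD_ku(t)\|_{L^2}\ge2^{k(\sigma-\sigma_0)}\big(c'c_0-o(1)\big),
\]
which is the claim for large $t$. It follows that $u(t_0)\neq0$ for every $t_0$, since otherwise $u$ would vanish after $t_0$ by \eqref{smooth}. The function $t\mapsto\|u(t)\|_{B^\sigma}$ is thus positive. As a sum of nonnegative continuous functions, it is lower semicontinuous. It therefore has a positive minimum on each compact subinterval of $[1,\infty)$.

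(ii) By Lemma \ref{prod}, $a_0u_0\in B^{\sigma_0}_\infty$ and $2^{k\sigma_0}\|\dD_k(a_0u_0)\|_{L^2}\to0$ as $k\to-\infty$.

(iii) Take a small nonzero $a_0\in\cC_c^\infty$. The functions $1$ and $1+a_0$ are linearly independent, so there is an arbitrarily small $u_0\in\cC_c^\infty$ with $\int u_0\ne0$ and $\int m_0=0$. For $f\in L^1$, Plancherel's theorem shows that $2^{-kd/2}\|\dD_kf\|_{L^2}$ tends to a fixed positive multiple of $|\int f|$ as $k\to-\infty$. Hence $u_0\in\cB^{-d/2}$, while $2^{-kd/2}\|\dD_km_0\|_{L^2}\to0$.

Let $\sigma<d/2+1$ and $\Lambda>1$, and sum the left side of \eqref{blocks} over $k$. The terms with $\Lambda^{-1}\le r_k\le\Lambda$ are bounded in number, and they tend to $0$ as $t\to\infty$ by \eqref{profile}. Since $H$ is bounded, the other terms add up to at most $CN(\Lambda^{\sigma_0-\sigma}+\Lambda^{\sigma-d/2-1})$. Letting $t\to\infty$ and then $\Lambda\to\infty$ proves the claim. The case $\sigma=d/2+1$ follows from the case $\sigma=d/2-1$ and \eqref{smooth}.
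\end{proof}

\appendix
\section{Analytic tools}

The two lemmas below are versions of standard estimates from \cite[Chapters 2--3]{BCD}. We use only Plancherel's theorem and Bernstein's inequality: if $\widehat f$ is supported in $|\xi|\lesssim2^k$ and $1\le p\le q\le\infty$, then $\|f\|_{L^q}\lesssim2^{kd(1/p-1/q)}\|f\|_{L^p}$.

\begin{lem}\label{prod}
Let $Y_1,Y_2,Y$ be time spaces with $\|h_1h_2\|_Y\le\|h_1\|_{Y_1}\|h_2\|_{Y_2}$. Assume that
\[
r=1,\quad0\le s\le d/2,\qquad\text{or}\qquad r=\infty,\quad-d/2\le s<d/2.
\]
Let $f\in\widetilde Y_1(B^{d/2})$ and $g\in\widetilde Y_2(B^s_r)$, with $g(t)\in B^{s'}$ for some $s'\in[0,d/2]$ and almost every $t$. Then
\[
\|fg\|_{\widetilde Y(B^s_r)}\lesssim\|f\|_{\widetilde Y_1(B^{d/2})}\|g\|_{\widetilde Y_2(B^s_r)},
\]
and the constant is uniform for $s\le d/2-1$. If $s>-d/2$, then $2^{ks}\|\dD_k(fg)\|_{Y(L^2)}\to0$ as $k\to-\infty$.
\end{lem}

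\begin{proof}
Put $f_i:=\dD_if$, $g_j:=\dD_jg$, $\alpha_i:=2^{id/2}\|f_i\|_{Y_1(L^2)}$ and $\beta_j:=2^{js}\|g_j\|_{Y_2(L^2)}$. The assumption on $g(t)$ makes $fg=\sum_{i,j}f_ig_j$ converge absolutely in a Lebesgue space. Bernstein's inequality, applied to $f_i$, to $g_j$, or from $L^1$ to $L^2$, gives
\[
2^{ks}\|\dD_k(f_ig_j)\|_{Y(L^2)}\lesssim2^{(k-j)s+\frac d2(\min\{i,j,k\}-i)}\alpha_i\beta_j.
\]
By the Fourier supports, the left side vanishes unless the two largest of $i,j,k$ differ by at most $2$.

If $i<k-2$, then $|j-k|\le2$ and the power of $2$ is bounded. If $i\ge k-2$, then $j\le i+4$. With $\gamma:=\min\{s+d/2,1/2\}\ge0$, the power of $2$ is in this case at most a constant times
\[
2^{-\gamma(i-k)}2^{-(k-j)(d/2-s)}\quad(j\le k),\qquad
2^{-\gamma(i-k)}2^{-(i-j)(d/2-\gamma)}\quad(k<j\le i+4).
\]
Summing over $j$ and $i$, we get
\[
2^{ks}\|\dD_k(fg)\|_{Y(L^2)}\lesssim\sum_{i<k-2}\alpha_i\sum_{|j-k|\le2}\beta_j+\|\beta\|_{\ell^r}\sum_{i\ge k-2}2^{-\gamma(i-k)}\alpha_i.
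\]
The $\ell^r$ norm in $k$ of the right side is at most $C\|\alpha\|_{\ell^1}\|\beta\|_{\ell^r}$; note that $\gamma=1/2$ when $r=1$. If $\gamma>0$, both terms tend to $0$ as $k\to-\infty$, because $\alpha\in\ell^1$.
\end{proof}

\begin{lem}\label{heat}
Let $z_0\in B^{d/2-1}$ and $g\in L^1(B^{d/2-1})$. The only solution in $\cC([0,T);B^{d/2-1})$ of $\partial_tz-\cL z=g$, $z(0)=z_0$, is $z=e^{t\cL}z_0+\cD g$. For $s\in\R$, $r\in\{1,\infty\}$ and $Y\in\{L^1,W\}$,
\[
\|z\|_{\tL^\infty(B^s_r)}+\|z\|_{\widetilde Y(B^{s+2}_r)}\le C(\mu,\nu)\big(\|z_0\|_{B^s_r}+\|g\|_{\widetilde Y(B^s_r)}\big).
\]
\end{lem}

\begin{proof}
The symbol of $-\cL$ is symmetric, with eigenvalues $\mu|\xi|^2$ and $(2\mu+\nu)|\xi|^2$. Each block of $z$ solves a linear ordinary differential equation in $L^2$. It is therefore given by Duhamel's formula, and
\[
\|\dD_kz(t)\|_{L^2}\le e_k(t)\|\dD_kz_0\|_{L^2}+\big(e_k*\|\dD_kg\|_{L^2}\big)(t),\qquad e_k(t):=e^{-c4^kt},
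\]
where $c=c(\mu,\nu)>0$ and the convolution is over $(0,t)$. We have $e_k\le1$ and $\|e_k\|_Y\lesssim4^{-k}$. Moreover $\|h_1*h_2\|_Y\le\|h_1\|_Y\|h_2\|_Y$; for $Y=W$ this follows by writing $t=(t-\tau)+\tau$. Thus
\[
\|\dD_kz\|_{L^\infty(L^2)}+4^k\|\dD_kz\|_{Y(L^2)}\lesssim\|\dD_kz_0\|_{L^2}+\|\dD_kg\|_{Y(L^2)}.
\]
Multiply by $2^{ks}$ and take the $\ell^r$ norm. The case $(s,r)=(d/2-1,1)$ shows that $\sum_k\dD_kz$ converges in $B^{d/2-1}$ uniformly in time, so $z$ is continuous.
\end{proof}

\end{document}
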